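\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Short Proof of the Rigidity of Index Four\\
Harmonic Maps from $S^3$ into $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract :} {\it We give an elementary proof of Rivi\`ere's theorem: up to an isometry of the domain, a non constant smooth harmonic map from $S^3$ into $S^2$ of Morse index at most $4$ is a holomorphic function of the Hopf fibration. We extend the map radially to $\R^4\setminus\{0\}$ and read the result from its four partial derivatives. The proof uses no Weitzenb\"ock formula, no curvature tensor and no result on harmonic morphisms.}

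\medskip

\noindent{\bf Math. Class. 53C43, 58E20}

\section{Introduction}

A critical point of a geometric functional with few unstable directions often belongs to a short list of symmetric examples. For closed orientable minimal surfaces of $S^3$ this is a theorem of Francisco Urbano \cite{Urb}. Tristan Rivi\`ere \cite{Riv} found its analogue for harmonic maps, where the Hopf fibration takes the place of the Clifford torus. This note gives a short and self-contained proof of Rivi\`ere's result.

Let $S^3\subset\R^4=\C^2$ and $S^2\subset\R^3=\C\times\R$ be the unit spheres. A smooth map $u:S^3\to S^2$ is harmonic when $-\Delta_{S^3}u=|du|^2\,u$. Its Jacobi operator acts on the sections of $u^{-1}TS^2$, that is on the maps $\xi:S^3\to\R^3$ with $\xi\cdot u=0$, by
\[
L_u\xi:=-P_u\Delta_{S^3}\xi-|du|^2\,\xi\ ,
\]
where $P_u$ is the orthogonal projection onto $T_uS^2$. This operator is elliptic and self-adjoint, and the Morse index of $u$ counts its negative eigenvalues with multiplicity. We identify $\C P^1$ with $S^2$ by stereographic projection, so that the Hopf map $\h(z,w)=(2z\ov w,|z|^2-|w|^2)$ becomes $\h(z,w)=[z:w]$.

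\begin{Th}\label{th-main} {\rm\cite{Riv}}
If a non constant\footnote{Constant maps have index $0$ and are tacitly excluded in \cite{Riv}.} smooth harmonic map $u:S^3\to S^2$ has Morse index at most $4$, then its index is exactly $4$ and
\[
u=v\circ\h\circ\Phi
\]
for some isometry $\Phi$ of $S^3$ and some holomorphic map $v:\C P^1\to\C P^1$.\hfill$\Box$
\end{Th}

The lower bound $4$ is due to El Soufi \cite{ElS}. It comes from a four dimensional space $V$ of eigen-sections of $L_u$, already used as test fields by Xin \cite{Xin}. Rivi\`ere's idea is to test the second variation on the elements of $V$ rotated by a right angle. He deduces that $u$ is a harmonic morphism, and then appeals to the classification of these maps by Baird and Wood \cite{BW}. Recently Surkov \cite{Sur}, Chen, Wang and Zhang \cite{CWZ} and Lara \cite{Lar} observed that the same test makes $V$ invariant under the rotation. In \cite{CWZ} and \cite{Lar} this leads to an extension of Theorem~\ref{th-main} to maps from $S^{2n+1}$ into $\C P^n$. The proof in \cite[Sections 2 and 3]{CWZ} does not need \cite{BW} and is the closest to ours.

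We keep Rivi\`ere's test sections and the invariance of $V$, and we consider only the target $S^2$. The simplification comes from working with the radial extension of $u$, for which $V$ is the span of the partial derivatives $\p_1u,\dots,\p_4u$, and from treating these derivatives as complex numbers.
\begin{itemize}
\item The eigenvalue equation is derived in \cite{Riv,Sur,CWZ} from conformal Killing fields and the Weitzenb\"ock formula. Here it is the derivative of the harmonic map equation. (That translations of a cone give Jacobi fields is a familiar fact from the theory of minimal cones and tangent maps.)
\item The rotated sections are tested by Pythagoras' theorem, without computing their Laplacian or a curvature term, and the result appears directly as a square.
\item The main change concerns the isometry $\Phi$. In \cite{CWZ} the complex structure induced on the Euclidean space is shown to be orthogonal by restricting its symmetric part to the horizontal spaces of $u$, determining these spaces from the generic rank of the quotient map, and arguing by density. Here $\Phi(a)$ is the pair of coordinates of $\p_au$ in a complex basis of $V$, and it is an isometry because the three coefficients of one quadratic polynomial vanish. The rank and the kernel of $du$ are never discussed.
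\end{itemize}
The only general theorem needed is the spectral theorem for $L_u$. The proof occupies Sections 2 and 3. In Section 4, which it does not use, the same point of view gives in a few lines the refinement of \cite{CWZ} that $v$ has degree one.

\section{Preliminaries}

Throughout, $u:S^3\to S^2$ is smooth, harmonic and non constant. We extend it to $\R^4\setminus\{0\}$ by $u(x):=u(x/|x|)$ and write $\p_au$ for its derivative along a constant vector $a\in\R^4$.

\subsection{The Partial Derivatives of the Radial Extension}

The Laplacian of $\R^4$ is $\Delta=\p_r^2+3r^{-1}\p_r+r^{-2}\Delta_{S^3}$. Hence
\begin{equation}\label{harm}
-\Delta u=|\nabla u|^2\,u\qquad\mbox{in }\R^4\setminus\{0\}\ .
\end{equation}
Differentiating, we find that $\xi:=\p_au$, which is orthogonal to $u$, solves
\begin{equation}\label{lin}
-P_u\Delta\xi=|\nabla u|^2\,\xi\ .
\end{equation}
Since $\xi$ is homogeneous of degree $-1$, we have $\Delta\xi=2\xi-3\xi+\Delta_{S^3}\xi$ on $S^3$, and (\ref{lin}) reads $L_u\xi=-\xi$.

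Suppose that $\p_au$ vanishes on $S^3$, hence everywhere, for some $a\ne0$. For every $x\notin\R a$ we would have
\[
u(x)=u(x+ta)=u(a+x/t)\longrightarrow u(a)\qquad\mbox{as }t\to+\infty\ ,
\]
and $u$ would be constant. This establishes El Soufi's bound in the following form.

\begin{Prop}\label{pr-V}
The map $a\mapsto\p_au$ is a linear isomorphism from $\R^4$ onto a space $V$ of sections on which $L_u=-1$. In particular the index of $u$ is at least $4$.\hfill$\Box$
\end{Prop}

\subsection{Rotating a Section by a Right Angle}

The quadratic form
\[
Q(\xi):=\int_{S^3}\xi\cdot(L_u\xi+\xi)=\int_{S^3}|d\xi|^2+(1-|du|^2)\,|\xi|^2
\]
vanishes on $V$. We compare $Q(i\xi)$ with $Q(\xi)$, where $i\xi:=\xi\times u$ is the complex structure of $\C P^1=S^2$.

At a given point $x$, the choice of a unit vector identifies the complex line $T_{u(x)}S^2$ with $\C$. Two tangent vectors then satisfy $\xi\cdot\eta=\re(\ov\xi\eta)$ and $|\xi\times\eta|=|\im(\ov\xi\eta)|$, and we can form the complex number
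\[
q:=\sum_{k=1}^4(\p_ku)^2\ .
\]
The quantities $|q|$ and $q\,\ov\xi^{\,2}$ do not depend on the chosen unit vector.

Let $x\in S^3$ and $e\in T_xS^3$. In $\p_e(i\xi)=\p_e\xi\times u+\xi\times\p_eu$ the first term is orthogonal to $u$ and the second is parallel to $u$. As $u\cdot\p_e\xi=-\xi\cdot\p_eu$, Pythagoras' theorem gives
\[
|\p_e(i\xi)|^2=|\p_e\xi|^2-(\xi\cdot\p_eu)^2+|\xi\times\p_eu|^2
=|\p_e\xi|^2-\re\big((\p_eu)^2\,\ov\xi^{\,2}\big)\ .
\]
Sum over an orthonormal basis of $T_xS^3$. The numbers $(\p_eu)^2$ add up to $q$, because a trace can be computed in any orthonormal basis of $\R^4$ and $\p_ru=0$. Since $|i\xi|=|\xi|$, we obtain
\[
Q(i\xi)=Q(\xi)-\int_{S^3}\re\big(q\,\ov\xi^{\,2}\big)\ .
\]
Taking $\xi=\p_ku$ and summing over $k$ yields Rivi\`ere's identity in the form
\begin{equation}\label{trace}
\sum_{k=1}^4Q(i\,\p_ku)=-\int_{S^3}|q|^2\ .
\end{equation}

\section{Proof of Theorem~\ref{th-main}}

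By Proposition~\ref{pr-V} and the hypothesis, the index is $4$ and $V$ is the whole negative eigenspace of $L_u$. Hence $Q\ge0$, with equality exactly on $V$. Every term in (\ref{trace}) must then vanish, so that
\[
q\equiv0\qquad\mbox{and}\qquad iV=V\ .
\]
Thus $V$ is a complex vector space of dimension $2$. Choose a complex basis $(\sigma,\tau)$ and write
\begin{equation}\label{du}
\p_au=z(a)\,\sigma+w(a)\,\tau\qquad\mbox{for all }a\in\R^4\ .
\end{equation}
By Proposition~\ref{pr-V}, $\Phi:=(z,w)$ is a real linear isomorphism from $\R^4$ onto $\C^2$. In particular the constant vectors $\nabla z,\nabla w\in\C^4$ are independent over $\C$. A change of basis in $V$ composes $\Phi$ with an arbitrary element of $GL_2(\C)$, so by the Gram--Schmidt process we may assume
\begin{equation}\label{herm}
|\nabla z|^2=|\nabla w|^2=2\ ,\qquad\nabla z\cdot\ov{\nabla w}=0\ ,
\end{equation}
where the dot is the complex bilinear product of $\C^4$. The elements of $V$ are homogeneous of degree $-1$, so (\ref{du}) and $q=0$ hold on all of $\R^4\setminus\{0\}$. Taking $a=x$ in (\ref{du}) at the point $x$, and using $\p_ru=0$, we get
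\begin{equation}\label{euler}
z\,\sigma+w\,\tau=0\qquad\mbox{in }\R^4\setminus\{0\}\ .
\end{equation}

\medskip

\noindent{\it The map $\Phi$ is an isometry.} By (\ref{du}) and (\ref{euler}) we have $w\,\p_ku=(w\,\p_kz-z\,\p_kw)\,\sigma$. Squaring and summing over $k$ gives
\[
0=w^2q=\Big[(\nabla z\cdot\nabla z)\,w^2-2\,(\nabla z\cdot\nabla w)\,zw+(\nabla w\cdot\nabla w)\,z^2\Big]\,\sigma^2\ .
\]
The bracket is a polynomial in the coordinates $(z,w)$ which vanishes on the non empty open set $\{\sigma\ne0\}$. Its coefficients are therefore zero:
\[
\nabla z\cdot\nabla z=\nabla z\cdot\nabla w=\nabla w\cdot\nabla w=0\ .
\]
Together with (\ref{herm}), this says that the four rows $\re\nabla z$, $\im\nabla z$, $\re\nabla w$, $\im\nabla w$ of the matrix of $\Phi$ are orthonormal.

\medskip

\noindent{\it The map $u\circ\Phi^{-1}$ factors through $\h$.} By (\ref{du}) its differential on $\C^2\setminus\{0\}$ is $\sigma\,dz+\tau\,dw$. This is complex linear, so the map is holomorphic. By (\ref{euler}) the differential vanishes along every punctured complex line through the origin, so the map is constant on each of them. Hence $v([z:w]):=u\circ\Phi^{-1}(z,w)$ is a well defined holomorphic map of $\C P^1$ into itself, and $u=v\circ\h\circ\Phi$ on $S^3$. Theorem~\ref{th-main} is proved.\hfill$\Box$

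\section{The Degree of the Holomorphic Factor}

The computation of Section 2.1 shows that $L_u\xi=-\xi$ for every section $\xi$ which solves (\ref{lin}) near $S^3$ and is homogeneous of degree $-1$. For $u=v\circ\h$, with $v$ holomorphic of degree $d\ge1$, such sections are easy to produce.

Write $u=[F:G]$ on $\C^2\setminus\{0\}$, where $F$ and $G$ are coprime homogeneous polynomials of degree $d$. Given homogeneous polynomials $A$ and $B$ of degree $d-1$, the map
\[
u_t:=[F+tA:G+tB]
\]
is defined and holomorphic on $\{1/2<|x|<2\}$ for small real $t$. It satisfies the two dimensional harmonic map equation in $z$ and in $w$ separately, as any holomorphic curve in $S^2$ does, and the sum of these two equations is (\ref{harm}). Hence $\xi:=\p_tu_t|_{t=0}$ solves (\ref{lin}). In the affine chart where $u=F/G$ we have
\[
\xi=\frac{AG-BF}{G^2}\ ,
\]
which is homogeneous of degree $-1$. If $\xi\equiv0$, then $F$ divides $A$ and $G$ divides $B$, so $A=B=0$. The pairs $(A,B)$ form a real vector space of dimension $4d$, and we recover the following bound of Chen, Wang and Zhang.

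\begin{Prop}\label{pr-degree} {\rm\cite{CWZ}}
If $v:\C P^1\to\C P^1$ is holomorphic of degree $d\ge1$, the index of $v\circ\h$ is at least $4d$. In particular the map $v$ of Theorem~\ref{th-main} is a M\"obius transformation.\hfill$\Box$
\end{Prop}

\end{document}
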